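# Bin index decoding when the bins are chosen after the code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav proved that when a random constant composition code of rate $R$ is divided into bins *fixed in advance*, the optimal bin index decoder and the decoder that reports the bin of the most likely codeword both have error exponent $E_r(R)$. We allow the bins to depend on the code. We prove that, for almost every code, the two decoders are exponentially equivalent for all binnings simultaneously. We also determine the exact exponent of the best binning, both on average and for the typical code. With bins of size $k$, Gallager's parameter ranges up to $k$ instead of up to $1$. Finally, for bins fixed in advance, we replace Merhav's exponential equivalence by a factor $1+M^{-1/2}$, where $M$ is the number of bins.

## 1. Setting and previous results

Let $W$ be a discrete memoryless channel from $\mathcal X$ to $\mathcal Y$. Let $P$ be a distribution with full support on $\mathcal X$, and let $P_n\to P$ be $n$-types with type classes $\mathcal T_n$. The codewords $x_1,\dots,x_N$ are independent and uniform on $\mathcal T_n$, where $\frac1n\ln N\to R>0$. The message is uniform on $[N]$.

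A *binning* is any function $f$ on $[N]$, and its level sets are the bins. For a given code, the optimal decoder of the bin index has error probability

$$
\varepsilon^*(f)=\frac1N\sum_y\Lambda_f(y),\qquad 
\Lambda_f(y)=\min_w\sum_{i:f(i)\ne w}W^n(y|x_i).
$$

Let $\hat\varepsilon(f)\ge\varepsilon^*(f)$ be the error probability of the decoder that finds the maximum likelihood (ML) message, breaking ties uniformly, and reports its bin. Let $\mathcal F_K$ be the set of binnings with $M=N/K\ge2$ bins, each of size $K$.

Throughout, $V$ denotes a law on $\mathcal X\times\mathcal Y$ with first marginal $P$, and $Q$ a law on $\mathcal X^2$ with both marginals $P$. For $n$-types, $P$ is replaced by $P_n$. Write $I(\cdot)$ for mutual information and $D(V)=D(V_{Y|X}\|W|P)$. Let $d(Q)$ be the $Q$-average of the Bhattacharyya distance

$$d(a,b)=-\ln\sum_c\sqrt{W(c|a)W(c|b)}.$$

The random coding and expurgated exponents [5, 6] are given by

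$$
E_r(R)=\min_V\{D(V)+[I(V)-R]_+\},\qquad E_x(\rho)=\min_Q\{d(Q)+\rho I(Q)\},
$$
$$
E_{ex}(R)=\sup_{\rho\ge1}\{E_x(\rho)-\rho R\}=\min_{Q:\,I(Q)\le R}\{d(Q)+I(Q)-R\}.
$$

**Known results.** Merhav [1, Theorem 1] proved that, for a fixed $f\in\mathcal F_K$, both $\mathbb E\varepsilon^*(f)$ and $\mathbb E\hat\varepsilon(f)$ have exponent $E_r(R)$, whatever $K$ is. Later work obtained exact exponents and universal decoders for superposition ensembles [2], expurgated achievability bounds for those ensembles [3], and exponents for Gel'fand–Pinsker coding [4]. In these works the bins are built into the ensemble.

For ordinary decoding ($K=1$), the exponent of the typical code was studied by Barg and Forney [7] and by Nazari, Anastasopoulos and Pradhan [8]. Merhav [9] determined it for general channels. Cocco, Guillén i Fàbregas and Font-Segura [10] showed that discarding a small fraction of a random code attains the expurgated exponent with high probability.

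These results do not determine what happens when the bins are chosen after seeing the code and no codeword may be discarded. There are doubly exponentially many such choices.

## 2. New results

Call letters $a,b$ *confusable* if $d(a,b)<\infty$. Let $u(a)$ be the connected component of $a$ in the confusability graph, and let $h$ be the entropy of $u(X)$ for $X\sim P$. Thus $h=0$ unless the channel is a disjoint union of smaller channels.

Two words of $\mathcal T_n$ are in the same *class* if they have the same image under $u$, applied letterwise. The channel output reveals the class. Define

$$
\beta(f)=1-\frac1N\sum_{\text{classes }\Omega}\ \max_w\#\{i:x_i\in\Omega,\ f(i)=w\}.
$$

This is the error probability of guessing the bin from the class alone. When $h=0$, it is the fraction of messages outside the largest bin.

Put $R_0=\min\{I(Q):d(Q)<\infty\}$. Put $R_x=I(Q_1)$, where $Q_1$ is the unique minimizer of the strictly convex function $d+I$. Then $h\le R_0\le R_x$, and $R_0=0$ if all letters are pairwise confusable.

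We write *w.o.p.* for "with probability at least $1-\exp(-e^{cn})$, for some $c>0$ and all large $n$".

**Theorem 1 (all binnings at once).** *For every $W$, $P$, $R>0$ and $\delta>0$, w.o.p. the following hold simultaneously for every function $f$ on $[N]$.*

*(a)* $\varepsilon^*(f)\le\hat\varepsilon(f)\le e^{n\delta}\varepsilon^*(f)$.

*(b) If $R>R_0$, then $\varepsilon^*(f)\ge\beta(f)\,e^{-n(E_\infty(R)+\delta)}$, where $E_\infty=\max\{E_r,E_{ex}\}$.*

For $k\in\{1,2,\dots,\infty\}$ define

$$
E_k(R)=\max\Big\{E_r(R),\ \sup_{1\le\rho\le k}\big[E_x(\rho)-\rho R\big]\Big\},
$$
$$
E_k^{\rm typ}(R)=\max\Big\{E_r(R),\ \sup_{\rho\ge1}\big[E_x(\rho)-\rho R-[\rho/k-1]_+R\big]\Big\}.
$$

For $k=\infty$ both equal $E_\infty(R)$.

**Theorem 2 (the best binning).** *Let $K=K_n\to k\in\{1,2,\dots,\infty\}$. In the case $k=\infty$, assume $R\ne R_0$, and if also $R>R_0$ and $h>0$, assume $\limsup\frac1n\ln K<R-h$. Then, for both $\varepsilon=\varepsilon^*$ and $\varepsilon=\hat\varepsilon$:*

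*(a)* $\displaystyle -\frac1n\ln\mathbb E\min_{f\in\mathcal F_K}\varepsilon(f)\to E_k(R)$.

*(b) If $(1+1/k)R\ne R_0$, then $\displaystyle-\frac1n\ln\min_{f\in\mathcal F_K}\varepsilon(f)\to E_k^{\rm typ}(R)$ in probability.*

**Corollary 3 (the exact range of Merhav's formula).** *Let $h=0$ and $R>R_x$. For every rule that chooses $f\in\mathcal F_K$ as a function of the code, both $\mathbb E\varepsilon^*(f)$ and $\mathbb E\hat\varepsilon(f)$ have exponent $E_r(R)$. If instead $R<R_x$, then $E_k(R)>E_r(R)$ for every $k\ge2$.*

For example, take the binary symmetric channel with crossover probability $0.01$ and uniform $P$. Then $R_x\approx0.244$ nats. As $R\downarrow0$, fixed bins give exponent $0.512$. Optimal bins of size two give $0.649$, and optimal bins of growing size give $0.807$.

Our last result sharpens [1] in its original setting.

**Theorem 4 (fixed bins, no asymptotics).** *Take any channel, any exchangeable random codebook of size $N$, and any fixed $f\in\mathcal F_K$. Let $P_e$ be the average ML error probability for the whole message, and let $\lambda=(K-1)/(N-1)<1/M$. Then*

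$$
(1-\sqrt\lambda)P_e\le\mathbb E\varepsilon^*(f)\le\mathbb E\hat\varepsilon(f)=(1-\lambda)P_e .
$$

*Hence $\mathbb E\hat\varepsilon(f)\le(1+M^{-1/2})\,\mathbb E\varepsilon^*(f)$. The order $M^{-1/2}$ cannot be improved.*

**Scope.** The case $k=1$ of Theorem 2 is ordinary decoding and is known [6–9]. To my knowledge, the other statements are new. The excluded rates are those at which the exponent jumps to infinity.

Some restriction on $K$ is necessary when $h>0$. Indeed, take $M=2$ and $R>I(P\times W)$, so that $E_\infty(R)=0$. List the codewords class by class and cut the list in half. At most one class is split, so $\varepsilon^*\le e^{-nh+o(n)}$ w.o.p.

**Tools.** We use standard type counting [6], the scalar Chernoff, Hoeffding and Bernstein inequalities, and the minimax theorem. We also use the random coding bound $P_e\le e^{-nE_r(R)+o(n)}$ for our ensemble [6].

Finally, we use the matrix Chernoff inequality [16, Theorem 1.1]. If $A_i$ are independent positive semidefinite $s\times s$ matrices with $\|A_i\|\le b$ and $\|\sum\mathbb EA_i\|\le\mu$, then

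$$
\Pr\Big\{\Big\|\sum A_i\Big\|\ge(1+\eta)\mu\Big\}\le s\,e^{-\eta^2\mu/(3b)},\qquad0<\eta\le1. \tag{1}
$$

## 3. Single-letter preliminaries

Let $\mathcal S$ be the set of laws $T$ of $(X,X',Y)$ that are symmetric in $X,X'$, have $X\sim P$, and are supported on

$$\mathcal A=\{(a,b,c):W(c|a)W(c|b)>0\}.$$

Write $Q_T$ and $V_T$ for the laws of $(X,X')$ and $(X,Y)$. Define the continuous functions

$$
\Delta(T)=\mathbb E_T[-\ln W(Y|X)]-H(Y|X,X'),
$$
$$
J(T)=\Delta(T)+I(Q_T)-R+[R-I(V_T)]_+ .
$$

The chain rule and symmetry give

$$
\Delta(T)=D(V_T)+I(X';Y|X),\qquad 
\Delta(T)+I(Q_T)=D(V_T)+I(V_T)+I(X;X'|Y). \tag{2}
$$

By symmetry, $W(Y|X)$ may be replaced by $\sqrt{W(Y|X)W(Y|X')}$ in the definition of $\Delta$. Gibbs' inequality then gives $\Delta(T)\ge d(Q_T)$.

We use two constructions.

* The *tilted extension* of a symmetric $Q$ with $d(Q)<\infty$ has $T(c|a,b)\propto\sqrt{W(c|a)W(c|b)}$. It satisfies $\Delta(T)=d(Q)$.
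* The *Markov extension* of $V$ with $D(V)<\infty$ makes $X,X'$ conditionally i.i.d. given $Y$. By data processing and (2), it satisfies

$$
I(Q_T)\le I(V),\qquad d(Q_T)+I(Q_T)\le D(V)+I(V),\qquad J(T)=D(V)+[I(V)-R]_+. \tag{3}
$$

Symmetrizing $Q$ preserves $d$ and does not increase $I$. We therefore take all minimizing $Q$'s to be symmetric. Fix a symmetric $Q_0$ with $d(Q_0)<\infty$ and $I(Q_0)=R_0$.

**Lemma 5.**

*(i)* $\min_V\{D(V)+I(V)\}=E_x(1)$.

*(ii) If $D(V)<\infty$ and $I(V)\le R$, then $R_0\le I(V)$ and $E_\infty(R)\le D(V)$.*

*(iii) If $R>R_0$ and $\tau>0$, some $T\in\mathcal S$ has $I(Q_T)<R$ and $J(T)\le E_\infty(R)+\tau$.*

*Proof.* In (i), "$\ge$" follows from (3). The reverse inequality follows from (2), applied to the tilted extension of $Q_1$. Part (ii) follows from (3) and the definitions.

For (iii), it suffices to find $T$ with $I(Q_T)\le R$ and $J(T)\le E_\infty(R)$. Mixing in a small amount of the tilted extension of $Q_0$ then makes the constraint strict, by convexity of $I$.

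Let $V^*$ attain $E_r(R)$. If $I(V^*)\le R$, its Markov extension works. Otherwise $V^*$ is a local minimizer of the strictly convex function $D+I$, hence its unique global minimizer.

In that case let $Q^*$ attain $E_{ex}(R)$, let $T$ be its tilted extension, and put $V=V_T$. If $I(V)\ge R$, then $J(T)=E_{ex}(R)$ and we are done.

Suppose $I(V)<R$. If $I(Q^*)<R$, then $Q^*$ minimizes $d+I$ globally. By (2) and (i), this forces $V=V^*$, contradicting $I(V^*)>R$. So $I(Q^*)=R$, and (2) gives $D(V)\le d(Q^*)=E_{ex}(R)$. The Markov extension of $V$ now works. ∎

**Approximation by types.** Every $T\in\mathcal S$ is a limit of symmetric $n$-types $T_n$ with $X$-marginal $P_n$ and support exactly $\mathcal A$.

If $T$ has support $\mathcal A$, round down all entries of $nT$ except one entry $(a,a,c_a)\in\mathcal A$ for each $a$. Use those remaining entries to make the marginal equal to $P_n$. For general $T$, first mix in a slowly vanishing amount of the Markov extension of $P\times W$, whose support is $\mathcal A$.

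Given such $T_n$, write $x\sim x'$ when $(x,x')$ has type $Q_{T_n}$. This relation is symmetric, and adjacent words are in the same class. Type counting gives two facts.

**(T1)** Every word is adjacent to the same fraction $q=e^{-nI(Q_T)+o(n)}$ of $\mathcal T_n$.

**(T2)** If $(x,x',y)$ has type $T_n$, then $W^n(y|x)=W^n(y|x')=\omega$, where $\omega$ depends only on $T_n$. For each pair $x\sim x'$, the number of such $y$ is $\omega^{-1}e^{-n\Delta(T)+o(n)}$.

## 4. Every binning cuts many edges

Fix $T$ and $T_n$ as above, and put $\gamma=(4n|\mathcal X|)^{-2}$. There are $L=e^{nh+o(n)}$ classes, all of the same size. Within a class, every word is adjacent to a fraction $p=Lq$ of the words. Set $\kappa(x,x')=\mathbf 1\{x\sim x'\}-p$.

The next lemma uses the classical path method for symmetric graphs [11, 12].

**Lemma 6.** *For every class $\Omega$, the matrix $(\kappa(x,x')/|\Omega|)_{x,x'\in\Omega}$ has operator norm at most $p(1-\gamma)$.*

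*Proof.* Consider the bipartite graph given by $\sim$ between two copies of $\Omega$. We first bound its diameter.

Suppose $x$ has distinct confusable letters $a,b$ at positions $s,t$. The type $Q_{T_n}$ is positive at $(a,a)$ and $(b,a)$. Hence $x$ has a neighbor $x'$ with the letter $a$ at both positions. Swapping positions $s,t$ in $x$ gives another neighbor of $x'$. So a swap of confusable letters takes two steps in the graph.

Any two letters in one component are joined by a path of at most $|\mathcal X|-1$ confusable pairs. Mark one occurrence in $x$ of each letter on the path. The swap of the two end marks is a product of at most $2|\mathcal X|-3$ swaps of consecutive marks. Any two words of $\Omega$ differ by at most $n$ swaps within components. The bipartite graph therefore has diameter at most $4n|\mathcal X|=\gamma^{-1/2}$.

The coordinate permutations preserving $\Omega$ act transitively on the edges. Choose independent uniform vertices $Z,Z'$ on the two sides, and a uniformly random shortest path between them. By invariance, the $\ell$-th edge of this path is uniform, conditionally on its existence. For functions $g,g'$ on the two sides, Cauchy–Schwarz gives

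$$
\mathbb E\big(g(Z)-g'(Z')\big)^2\le\gamma^{-1}\,\mathbb E_{x\sim x'}\big(g(x)-g'(x')\big)^2 .
$$

For $g,g'$ with mean zero and variance one, this says $\mathbb E_{x\sim x'}\,g(x)g'(x')\le1-\gamma$. Since $\kappa$ annihilates constants, the claim follows. ∎

It is known in several forms that random induced subgraphs inherit expansion [13–15]. We prove the form needed here.

**Lemma 7.** *If $I(Q_T)<R$, then w.o.p. every $f$ satisfies*

$$
\#\{(i,j):x_i\sim x_j,\ f(i)\ne f(j)\}\ge\frac{\gamma}{18}N^2q\,\beta(f).
$$

*Proof.* By (T1), $N/L\ge Nq$ is exponentially large. So w.o.p. every class contains at least $N/(2L)$ codewords. Condition on the class of each codeword and fix a class $\Omega$. Its codewords $Z_1,\dots,Z_m$ are i.i.d. uniform on $\Omega$, and $mp\ge Nq/2$.

Split $[m]$ into sets $H_1,H_2$ of sizes $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$. Put $\eta=\gamma/4$. By the Chernoff and union bounds, w.o.p.

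$$
\big|\#\{i\in H_s:Z_i\sim x\}-m_sp\big|\le\eta m_sp\qquad(x\in\Omega,\ s=1,2). \tag{4}
$$

*Sampling rows.* Let $F$ be the $m_1\times|\Omega|$ matrix with rows $v_i^\top=\kappa(Z_i,\cdot)$, $i\in H_1$. The independent matrices $v_iv_i^\top/|\Omega|$ have norm at most $p$. By Lemma 6, their mean has norm at most $p^2(1-\gamma)^2$. By (1), w.o.p.

$$
\|F\|^2/|\Omega|\le(1+\eta)m_1p^2(1-\gamma)^2 .
$$

*Sampling columns.* Condition on $(Z_i)_{i\in H_1}$ satisfying this bound and (4) for $s=1$. The columns of $B=(\kappa(Z_i,Z_j))_{i\in H_1,j\in H_2}$ are independent uniformly chosen columns of $F$. Each has squared norm at most $(1+\eta)m_1p+m_1p^2\le3m_1p$, and second moment matrix $FF^\top/|\Omega|$. By (1) again, w.o.p.

$$
\|B\|\le(1+\eta)(1-\gamma)p\sqrt{m_1m_2}. \tag{5}
$$

In both uses of (1), the dimension is $e^{O(n)}$ and $\eta^2\mu/b$ is exponentially large. A union bound therefore gives (4) and (5) in all classes at once.

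*Cuts.* For $S\subseteq[m]$, let $g=\mathbf 1_S-c$, with $c$ chosen so that $g$ sums to zero on $H_1$. Let $\alpha_s$ be the average of $g^2$ over $H_s$. Then $\alpha_1+\alpha_2\ge\frac1m\sum g_i^2\ge|S|(m-|S|)/m^2$. By (4) and (5), the number of adjacent pairs in $S\times S^c$ is at least

$$
\begin{aligned}
\sum_{i\in H_1,\,j\in H_2}\mathbf 1\{Z_i\sim Z_j\}(g_i-g_j)^2
&\ge pm_1m_2\big[(1-\eta)(\alpha_1+\alpha_2)-2(1+\eta)(1-\gamma)\sqrt{\alpha_1\alpha_2}\big]\\
&\ge\frac\gamma2\,pm_1m_2(\alpha_1+\alpha_2)\ \ge\ \frac\gamma9\,p\,|S|(m-|S|).
\end{aligned}
$$

Apply this to the part of each bin $w$ lying in the class, of size $s_w$ say. We have $\sum_ws_w(m-s_w)\ge m(m-\max_ws_w)$ and $mp\ge Nq/2$. Summing over classes proves the lemma. ∎

## 5. Proof of Theorem 1

Fix $\tau>0$ and put $\theta=e^{n\tau}$. Let $\nu=(n+1)^{|\mathcal X||\mathcal Y|}$, which bounds the number of joint types.

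For a joint $n$-type $V$ and a word $y$ of type $V_Y$, let $m_V(y)$ count the indices $i$ for which $(x_i,y)$ has type $V$. This count is binomial with mean $Nq_V$, where $q_V=e^{-nI(V)+O(\ln n)}$. Bernstein's inequality gives

$$\Pr\{|m_V(y)-Nq_V|>(Nq_V+\theta)/2\}\le2e^{-\theta/10}.$$

Hence w.o.p., for all $V$ and $y$,

$$
m_V(y)\le2\max\{Nq_V,\theta\},\qquad\text{and}\qquad m_V(y)\ge\frac{Nq_V}{3\theta}\ \text{ whenever }m_V(y)\ge1. \tag{6}
$$

### Part (b)

Take $T$ from Lemma 5(iii), and let $V=V_{T_n}$. Fix $y$ of type $V_Y$. Among the $m=m_V(y)$ counted indices, let $s_w$ lie in bin $w$. Let $\Pi(y)$ be the number of ordered pairs of counted indices in different bins. Then

$$\Pi(y)=m^2-\sum_ws_w^2\le2m(m-\max_ws_w).$$

With (6), this gives

$$
\Lambda_f(y)\ge\omega\,(m-\max_ws_w)\ge\frac{\omega\,\Pi(y)}{4\max\{Nq_V,\theta\}} .
$$

By (T2), each pair $(i,j)$ with $x_i\sim x_j$ and $f(i)\ne f(j)$ contributes at least $e^{-n\Delta(T)+o(n)}$ to $\omega\sum_y\Pi(y)$. Lemma 7 and (T1) now give, uniformly in $f$,

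$$
\varepsilon^*(f)\ge\beta(f)\,\frac{\gamma Nq\,e^{-n\Delta(T)+o(n)}}{72\max\{Nq_V,\theta\}}
\ge\beta(f)\,e^{-n(J(T)+\tau)+o(n)} .
$$

Since $J(T)\le E_\infty(R)+\tau$ and $\tau$ is arbitrary, (b) follows.

### Part (a)

Let $\omega_V$ be the value of $W^n(y|x)$ on pairs of type $V$. Let $t_V$ be the number of output words of type $V_Y$. For fixed $x\in\mathcal T_n$, exactly $q_Vt_V$ words $y$ have joint type $V$ with $x$. The probability that the transmitted word and the output have type $V$ is thus

$$\pi_V=\omega_Vq_Vt_V\le e^{-nD(V)}.$$

Call $V$ *crowded* if $\omega_V>0$ and $Nq_V>\theta$.

Let $i$ be the transmitted message, $y$ the output and $j$ the ML decision. We split the error event $f(i)\ne f(j)$ according to the type $V$ of $(x_i,y)$.

*Uncrowded types.* If $f(i)\ne f(j)$, every bin misses $i$ or $j$. Since $W^n(y|x_j)\ge W^n(y|x_i)$, it follows that $W^n(y|x_i)\le\Lambda_f(y)$. For each $y$, (6) shows that at most $2\theta\nu$ indices with positive likelihood have uncrowded type. These errors therefore contribute at most $2\theta\nu\,\varepsilon^*(f)$.

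*Crowded types.* In each class choose a most frequent bin. Let $S$ be the set of indices outside the chosen bin of their class, so that $|S|=N\beta(f)$. The words $x_i$ and $x_j$ are in the same class, so an error requires $i\in S$ or $j\in S$.

For a crowded $V$, the event $i\in S$ contributes $\beta(f)\pi_V$.

For the event $j\in S$, let $\psi(j|y)$ be the probability that the ML decoder outputs $j$ given $y$. Suppose $(x_j,y)$ has type $V'$. All indices of this type have equal likelihood, so uniform tie-breaking and (6) give

$$\psi(j|y)\le\frac1{m_{V'}(y)}\le\frac{3\theta}{Nq_{V'}}.$$

For each $V'$ with $V'_Y=V_Y$ there are $q_{V'}t_V$ such words $y$. So the sum of $\psi(j|y)$ over all $y$ of type $V_Y$ is at most $3\theta\nu t_V/N$. The event $j\in S$ thus contributes at most

$$
\frac1N\sum_{j\in S}\ \sum_{y\text{ of type }V_Y}m_V(y)\,\omega_V\,\psi(j|y)
\le\frac{|S|}N\cdot2Nq_V\omega_V\cdot\frac{3\theta\nu t_V}N=6\theta\nu\,\beta(f)\,\pi_V .
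$$

Altogether,

$$
\hat\varepsilon(f)\le2\theta\nu\,\varepsilon^*(f)+7\theta\nu\,\beta(f)\sum_{V\text{ crowded}}e^{-nD(V)}. \tag{7}
$$

Every limit point $V$ of crowded types has $D(V)<\infty$ and $I(V)\le R-\tau$. We apply Lemma 5(ii) and compactness.

* If $R\le R_0$, there are no crowded types for large $n$.
* If $R>R_0$, the sum in (7) is at most $e^{-nE_\infty(R)+o(n)}$. Also, part (b) gives $\beta(f)e^{-nE_\infty(R)}\le e^{n\tau}\varepsilon^*(f)$.

In both cases $\hat\varepsilon(f)\le e^{2n\tau+o(n)}\varepsilon^*(f)$, uniformly in $f$. Take $\tau=\delta/3$. ∎

## 6. Proof of Theorem 2: construction

Put $b_{ij}=\sum_y\sqrt{W^n(y|x_i)W^n(y|x_j)}$. The union–Bhattacharyya bound gives

$$
\hat\varepsilon(f)\le\frac1N\sum_{(i,j):f(i)\ne f(j)}b_{ij}. \tag{8}
$$

Fix $\rho\ge1$ and an integer $1\le r\le K$. Put $\mu=N\,\mathbb E\,b_{12}^{1/\rho}>0$. Type counting gives

$$
\mu^\rho\le e^{-n(E_x(\rho)-\rho R)+o(n)} .
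$$

By permutation symmetry, the conditional law of $b_{ij}$ given $x_i$ does not depend on $x_i$. Markov's inequality therefore gives, for $j\ne i$ and $s>0$,

$$
N\Pr\{b_{ij}\ge s\mid x_i\}\le z(s):=\mu s^{-1/\rho}. \tag{9}
$$

**Clusters.** Let $G_s$ be the graph on $[N]$ whose edges are the pairs with $b_{ij}\ge s$. Put $t=(8\mu)^\rho$. The components of the graphs $G_s$, for $s\ge t$, are pairwise nested or disjoint, and they include all singletons. The maximal ones among those with at most $r$ vertices partition $[N]$. Call them *clusters*.

Call a pair $i\ne j$ *blocked* if $b_{ij}\ge t$ and its component in $G_{b_{ij}}$ has more than $r$ vertices. If $i$ and $j$ lie in different clusters, then either $b_{ij}<t$ or the pair is blocked.

**Packing clusters into bins.** By (9), given $x_1,\dots,x_{i-1}$, vertex $i$ has an earlier neighbor in $G_t$ with probability at most $z(t)=1/8$. The number of such vertices is stochastically dominated by $\mathrm{Bin}(N,1/8)$. The same holds for vertices with a later neighbor. By Hoeffding's inequality, except with probability $2e^{-N/32}$, at most $N/2$ vertices lie in non-singleton clusters.

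On this event, place the non-singleton clusters, largest first, into $M$ bins of capacity $K$. Suppose a cluster of size $c$ fits nowhere. Then each bin has load greater than $K-c$. In particular each bin is nonempty, so its load is also at least $c$. Each load thus exceeds $K/2$, contradicting the bound $N/2$ on the total.

Fill the remaining places with the singletons. This gives $f\in\mathcal F_K$ that splits no cluster. By (8), $\hat\varepsilon(f)\le U_0+U_1$, where

$$
U_0=\frac1N\sum_{i\ne j}b_{ij}\mathbf 1\{b_{ij}<t\},\qquad 
U_1=\frac1N\sum_{(i,j)\text{ blocked}}b_{ij}.
$$

The first term satisfies $\mathbb EU_0\le t^{1-1/\rho}\mu=8^{\rho-1}\mu^\rho$.

A blocked pair with $b_{ij}=s$ can be grown in $G_s$ by adding $r-1$ further vertices one at a time, each attached to an earlier one. There are $2\cdot3\cdots r=r!$ attachment patterns. By (9),

$$
\Pr\{(i,j)\text{ blocked}\mid x_i,x_j\}\le r!\,z(b_{ij})^{r-1}. \tag{10}
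$$

**The case $\rho\le r$.** Here $\min\{1,r!z^{r-1}\}\le r!z^{\rho-1}$ for all $z>0$. Hence

$$\mathbb EU_1\le r!\,\mu^{\rho-1}N\,\mathbb Eb_{12}^{1/\rho}=r!\,\mu^\rho.$$

We obtain the finite-length bound

$$
\mathbb E\min_{f\in\mathcal F_K}\hat\varepsilon(f)\le(8^{\rho-1}+r!)\,\mu^\rho+2e^{-N/32}\qquad(1\le\rho\le r\le K). \tag{11}
$$

For any finite $\rho\in[1,k]$, take $r=\lceil\rho\rceil$, which is at most $K$ for large $n$. In addition, every $\hat\varepsilon(f)$ is at most the ML error probability of the code, so the random coding bound applies. Together these show that the exponent in (a) is at least $E_k(R)$. By Markov's inequality, the same lower bound holds in probability.

**The case $\rho>r=k$.** Fix $\delta>0$ and put $s_*=\mu^\rho(Ne^{n\delta})^{\rho/k}$. Growing a tree from a single vertex, as above, shows that $G_{s_*}$ has a component with more than $k$ vertices with probability at most

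$$Nk!\,z(s_*)^k=k!\,e^{-n\delta}.$$

Outside this event, every blocked pair has $b_{ij}<s_*$. By (10), the expected contribution of such pairs to $U_1$ is at most

$$
k!\,\mu^{k-1}N\,\mathbb E\big[b_{12}^{1-(k-1)/\rho}\mathbf 1\{b_{12}<s_*\}\big]
\le k!\,\mu^ks_*^{1-k/\rho}=k!\,\mu^\rho(Ne^{n\delta})^{\rho/k-1}.
$$

Apply Markov's inequality and let $\delta\downarrow0$. The exponent is at least $E_x(\rho)-\rho R-(\rho/k-1)R$ in probability. Together with the previous case, this gives the lower bound $E_k^{\rm typ}(R)$ in (b).

## 7. Proof of Theorem 2: converse

It remains to bound $\min_f\varepsilon^*(f)$ from below. We may assume that the claimed exponent is finite.

**A bound from Theorem 1.** Suppose $R>R_0$. Then w.o.p. every $f\in\mathcal F_K$ has $\beta(f)\ge1/2$. For $h=0$ this holds because $M\ge2$. For $h>0$, each class w.o.p. contains $e^{n(R-h)+o(n)}\ge2K$ codewords. Theorem 1(b) gives, for every $\delta>0$,

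$$
\min_{f\in\mathcal F_K}\varepsilon^*(f)\ge\tfrac12e^{-n(E_\infty(R)+\delta)}\quad\text{w.o.p.} \tag{12}
$$

This settles $k=\infty$, because $E_\infty(R)=\infty$ for $R<R_0$.

**Finite $k$.** By the minimax theorem, the supremum over $\rho$ in the definition of $E_k(R)$ equals

$$
\min_Q\Big\{d(Q)+\max\{I(Q)-R,\ k(I(Q)-R)\}\Big\}. \tag{13}
$$

The supremum in the definition of $E_k^{\rm typ}(R)$ equals (13) with the added constraint $I(Q)\le(1+1/k)R$. Let $Q$ be a symmetric minimizer of the relevant problem.

If $I(Q)<R$, then $R>R_0$ and the minimum is at least $E_{ex}(R)$. The claimed exponent is then at least $E_\infty(R)$, and (12) finishes the proof.

Assume from now on that $I(Q)\ge R$. It suffices to show that the exponent is at most $d(Q)+k(I(Q)-R)$.

In case (b) we may also assume $I(Q)<(1+1/k)R$. Indeed, finiteness and the hypothesis give $R_0<(1+1/k)R$. If $Q$ meets the constraint with equality, mix in a small amount of $Q_0$. This keeps $I(Q)\ge R$ and changes the objective arbitrarily little.

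**Disjoint stars.** Define $\sim$ and $q$ from the tilted extension of $Q$. Fix $0<\delta<R$ and let $m=\lfloor Ne^{-n\delta}\rfloor$, so that $mq\to0$. Call $x_1,\dots,x_m$ *centers* and $x_{m+1},\dots,x_{2m}$ *leaves*.

The *private region* of center $i$ is the set of words adjacent to it and to no other center. These regions are disjoint. Their uniform measures $q_i\le q$ satisfy $\mathbb E(q-q_i)\le mq^2$. By two applications of Markov's inequality, with probability at least $1-4mq$, at least half of the centers have $q_i\ge q/2$. Condition on such centers.

Let $Z$ be the number of private regions containing at least $k$ leaves. Then

$$
\mathbb E[Z\mid\text{centers}]\ge\frac m2\binom mk\Big(\frac q2\Big)^k(1-q)^m
=e^{n[(k+1)(R-\delta)-kI(Q)]+o(n)}. \tag{14}
$$

A center and $k$ leaves cannot fit in one bin of size $k$. So every $f\in\mathcal F_k$ separates at least $Z$ disjoint adjacent pairs. Each such pair $(i,j)$ contributes at least $\min\{W^n(y|x_i),W^n(y|x_j)\}$ to $\Lambda_f(y)$, and the contributions of disjoint pairs add. By (T2),

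$$
\min_{f\in\mathcal F_k}\varepsilon^*(f)\ge\frac ZN\,e^{-nd(Q)+o(n)}. \tag{15}
$$

Taking expectations and letting $\delta\downarrow0$ proves (a).

For (b), the right side of (14) tends to infinity when $\delta$ is small. Given the centers, the leaf counts are multinomial. Conditioning on a larger count in one region stochastically decreases the count in another. The indicators that sum to $Z$ therefore have nonpositive covariances, and

$$\operatorname{Var}(Z\mid\text{centers})\le\mathbb E[Z\mid\text{centers}].$$

By Chebyshev's inequality, $Z$ is at least half its conditional mean with probability tending to one. Now (14) and (15) prove (b). ∎

**Proof of Corollary 3.** Let $R>R_x$. For $\rho\ge1$, Lemma 5(i) gives

$$
E_x(\rho)-\rho R\le d(Q_1)+\rho(R_x-R)\le E_x(1)-R\le E_r(R).
$$

So $E_\infty(R)=E_r(R)$. The first claim follows from (12) and the random coding bound.

Now let $R<R_x$, and let $V_1$ minimize $D+I$. By (3) and Lemma 5(i), its Markov extension has $Q_T=Q_1$. Thus $I(V_1)\ge R_x>R$, and $E_r(R)=E_x(1)-R$.

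As $\rho\downarrow1$, the minimizers $Q_\rho$ defining $E_x(\rho)$ converge to $Q_1$, by compactness and uniqueness. For $\rho>1$ close to $1$,

$$
E_x(\rho)-\rho R\ge E_x(1)-R+(\rho-1)\big(I(Q_\rho)-R\big)>E_r(R).\qquad∎
$$

## 8. Proof of Theorem 4

By exchangeability, we may take $f$ uniform on $\mathcal F_K$ and independent of the code. Two distinct indices then share a bin with probability $\lambda$. This gives $\mathbb E\hat\varepsilon=(1-\lambda)P_e$.

Fix the code and the channel output. Order the posterior probabilities as $p_1\ge\dots\ge p_N$, and put $p_{N+1}=0$. Let $\ell_r$ be the largest number of the first $r$ indices that lie in one bin. Counting pairs gives $\mathbb E\,\ell_r(\ell_r-1)\le\lambda r(r-1)$. Since $1\le\ell_r\le r$, for $r\ge2$ we have

$$
\Big(\frac{\ell_r-1}{r-1}\Big)^2\le\frac{\ell_r(\ell_r-1)}{r(r-1)} .
$$

Jensen's inequality gives $\mathbb E\ell_r\le1+\sqrt\lambda(r-1)$, which also holds for $r=1$.

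By summation by parts, every bin has posterior mass at most $\sum_r(p_r-p_{r+1})\ell_r$. The expected largest bin mass is therefore at most $p_1+\sqrt\lambda(1-p_1)$. Averaging over the code and the output gives $\mathbb E\varepsilon^*\ge(1-\sqrt\lambda)P_e$.

For sharpness, use a noiseless channel with $\lceil K\sqrt M\rceil$ letters once, with i.i.d. uniform codewords, and let $K\to\infty$. The numbers of occurrences of a given letter in the $M$ bins converge to independent Poisson variables of mean $M^{-1/2}$. As $M\to\infty$, their maximum is at least $1$ with probability tending to $1$. It is at least $2$ with probability tending to $1-e^{-1/2}$.

So the optimal decoder succeeds with probability at least $(2-e^{-1/2}-o(1))M^{-1/2}$. The ML-based decoder succeeds with probability at most $1-P_e+\lambda$, which in the limit is at most $M^{-1/2}+M^{-1}$. Hence

$$
\frac{\mathbb E\hat\varepsilon}{\mathbb E\varepsilon^*}\ge1+\big(1-e^{-1/2}-o(1)\big)M^{-1/2}.\qquad∎
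$$
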